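\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Singular set for fractional Gel'fand]{Rectifiability and sharp size of the singular set of stable solutions to the fractional Gel'fand-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\in\{8,9,10\}$ be the first dimension in which the logarithmic solution of
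$$\fl u=e^u\quad\text{in }\Omega\subset\Rn$$
is stable. We show that the singular set of any stable weak solution is $(n-N)$-rectifiable, with locally finite $(n-N)$-dimensional Hausdorff measure and upper Minkowski content, and that $e^u$ is locally in weak $L^{N/2s}$. The exponents are optimal. For the Dirichlet problem in a Lipschitz domain, no singularity occurs near the boundary. In particular, extremal solutions are bounded for $n<N$ without any convexity assumption on the domain.
\end{abstract}
\maketitle

\section{Introduction}
Given $s\in(0,1)$ and an open set $\Omega\subset\Rn$, $n\ge2$, this paper studies the singularities of solutions to
\begin{equation}\label{eq}
\fl u=e^u\quad\text{in }\Omega .
\end{equation}
The operator $\fl$ has symbol $|\xi|^{2s}$, and its bilinear form is
$$\langle\phi,\psi\rangle_s=\frac{c_{n,s}}2\int_{\Rn}\int_{\Rn}\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^{n+2s}}\,dxdy,\qquad [\phi]_s^2=\langle\phi,\phi\rangle_s .$$
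A \emph{weak solution} is a function $u$ with
$$\|u\|_{L_s}:=\int_{\Rn}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx<\infty,\qquad e^u\in L^1_{\rm loc}(\Omega),$$
which satisfies \eqref{eq} in distributions. It is \emph{stable} in $\Omega$ if
\begin{equation}\label{stab}
Q(\phi):=[\phi]_s^2-\int_\Omega e^u\phi^2dx\ge0\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
We make no assumption on the energy of $u$.

The model singular solution in $\mathbb R^d$, $d>2s$, is $\log\lambda_{d,s}-2s\log|x|$. It is stable exactly when $\lambda_{d,s}\le\Lambda_{d,s}$, where
$$\lambda_{d,s}=2^{2s}\frac{\Gamma(\frac d2)\Gamma(1+s)}{\Gamma(\frac{d-2s}2)},\qquad \Lambda_{d,s}=2^{2s}\frac{\Gamma^2(\frac{d+2s}4)}{\Gamma^2(\frac{d-2s}4)},$$
and $\Lambda_{d,s}$ is the best constant in the fractional Hardy inequality \cite{He}. Set
$$N=N(s):=\min\{d\in\mathbb N:\ d>2s,\ \lambda_{d,s}\le\Lambda_{d,s}\}.$$
By \cite{RO}, $N=8$ for $s\le0.282\ldots$, $N=9$ for $0.282\ldots<s\le0.632\ldots$, and $N=10$ for the remaining $s$. Note that $N>10s$.

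In the whole space, Farina \cite{Fa} ruled out stable solutions for $s=1$ and $n\le9$. The fractional version was obtained by Duong - Nguyen \cite{DN} for $n<10s$ and by Hyder - Yang \cite{HY1} for $2s<n<N$. In bounded domains the main question is the boundedness of the extremal solution, which Cabr\'e - Figalli - Ros-Oton - Serra \cite{CFRS} settled for $s=1$ and general convex nonlinearities. For $s<1$ and the exponential nonlinearity, boundedness was proved by Ros-Oton - Serra \cite{RS} in smooth domains when $n<10s$, and by Ros-Oton \cite{RO} in symmetric convex domains when $n<N$. Recently Xiao \cite{Xi} proved interior estimates for all nonnegative convex nonlinearities when $n<N$, and deduced boundedness in convex domains.

In higher dimensions one asks how large the set of singularities can be.

\begin{defn}
The singular set $\cS$ consists of the points of $\Omega$ having no neighborhood on which $u$ is bounded. If $\Omega=B_2$, the \emph{regularity scale} at $x\in B_1$ is
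$$r_u(x)=\sup\{r\in(0,1]:\ e^u\le r^{-2s}\text{ a.e. in }B_r(x)\},\qquad\sup\emptyset=0 .$$
\end{defn}

For $s=1$, Wang \cite{Wa} proved $\dim_{\cH}\cS\le n-10$; see Figalli - Franceschini \cite{FF} for general nonlinearities. For $s<1$, Hyder - Yang \cite{HY2} proved $\dim_{\cH}\cS\le n-10s$. The best result so far is due to Peng - Zou \cite{PZ}. For stable solutions of finite local energy they obtain the sharp bound $\dim_{\cH}\cS\le n-N$, and they show that $\cS$ is discrete if $n=N$. They also treat asymptotically exponential and power-like nonlinearities. For $n>N$ these results leave open whether $\cH^{n-N}(\cS)$ is locally finite, and they say nothing on the structure of $\cS$ or on its Minkowski dimension. The integrability they provide is $e^u\in L^p_{\rm loc}$ for $p<5$.

The following theorem answers these questions.

\begin{theorem}\label{th1}
Let $u$ be a stable weak solution of \eqref{eq}. If $n<N$, then $\cS=\emptyset$. If $n\ge N$, then $\cS$ is $(n-N)$-rectifiable and has locally finite $\cH^{n-N}$ measure in $\Omega$.

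More precisely, let $\Omega=B_2$ and $\|u\|_{L_s}\le M$. There are constants $C=C(n,s)$ and $C_j=C(n,s,j)$ such that:
\begin{itemize}
\item[i)] If $n<N$, then $e^u\le C(1+M)^2$ in $B_1$.
\item[ii)] If $n\ge N$, then $\cH^{n-N}(\cS\cap B_1)\le C(1+M)^{N/s}$, and for $0<r\le1$
$$\big|\{x\in B_1:\dist(x,\cS)<r\}\big|\le\big|\{x\in B_1:r_u(x)<r\}\big|\le C(1+M)^{N/s}r^N .$$
\item[iii)] If $n\ge N$, then for every $j\ge1$ and $T>0$
$$\big|\{x\in B_1\setminus\cS:\ e^{u/2s}+|\nabla^ju|^{1/j}>T\}\big|\le C_j(1+M)^{N/s}T^{-N}.$$
In particular $e^u\in L^{\frac N{2s},\infty}(B_1)$ and $\nabla u\in L^{N,\infty}(B_1)$.
\end{itemize}
\end{theorem}

Regularity for $n<N$ is essentially contained in \cite{Xi,PZ}. We include it because it comes out of the proof and is used below. For $n\ge N$, write $x=(x',x'')\in\mathbb R^N\times\mathbb R^{n-N}$. The stable solution
$$u(x)=\log\lambda_{N,s}-2s\log|x'|$$
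is singular on an $(n-N)$-plane, and it has $e^u\notin L^{N/2s}(B_1)$ and $\nabla u\notin L^N(B_1)$. Hence the exponent $N$ cannot be increased in ii) or iii), and the weak spaces cannot be replaced by strong ones. Some dependence on $M$ is also necessary; see Remark \ref{rem}.

The estimates extend up to the boundary for the problem
\begin{equation}\label{dir}
\fl u=\lambda e^u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Rn\setminus\Omega,\qquad\lambda>0 .
\end{equation}
We take $\Omega$ bounded and assume that, for some $\theta>0$,
\begin{equation}\label{dens}
|B_r(z)\setminus\Omega|\ge\theta|B_r|\qquad\text{for all }z\in\partial\Omega,\ r>0 .
\end{equation}
Every bounded Lipschitz domain has this property. Let $Gf\in H^s_0(\Omega)$ be the solution of $\fl w=f$ in $\Omega$ for bounded $f$, and extend $G$ to all measurable $f\ge0$ by monotone convergence. A stable solution of \eqref{dir} is a function $u\in L^1(\Rn)$ with $u=G(\lambda e^u)$ such that $u+\log\lambda$ is a stable weak solution of \eqref{eq}. The minimal solutions of \cite{RS} are of this kind, and so is their increasing limit, the extremal solution.

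\begin{theorem}\label{th2}
Assume \eqref{dens}, let $d_*$ be the inradius of $\Omega$, and let $u$ be a stable solution of \eqref{dir}. There are $C,\delta_0>0$, depending only on $n,s,\theta$, such that
$$u(x)\le C\quad\text{whenever }\dist(x,\partial\Omega)<\delta_0d_* .$$
If $n<N$, then $u\le C$ in $\Omega$. If $n\ge N$, then $\cS$ is a compact rectifiable subset of $\Omega$, and
$$\cH^{n-N}(\cS)\le Cd_*^{-N}|\Omega|,\qquad |\{x\in\Omega:e^u>T\}|\le C|\Omega|\,T^{-\frac N{2s}}\quad(T>0).$$
\end{theorem}

Thus, for the exponential nonlinearity, the convexity of $\Omega$ assumed in \cite{RO,Xi} is not needed. Stability can also be relaxed. The Morse index of $u$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which $Q$ is negative definite.

\begin{theorem}\label{th3}
A weak solution of \eqref{eq} with finite Morse index is stable near every point of $\Omega$. Hence the conclusions of Theorem \ref{th1} hold for it locally.
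\end{theorem}

The proof of Theorem \ref{th1} follows the scheme introduced by Naber - Valtorta \cite{NV} for harmonic maps, with the regularity scale of Cheeger - Naber \cite{CN}. This scheme has been applied to the local Lane-Emden equation by Fu - Wang - Zhang \cite{FWZ}, and to the thin one-phase problem in \cite{EKPSS}. We work with a smoothed version $\Theta$ of the monotone quantity of \cite{HY1}. It is built on the Caffarelli-Silvestre extension \cite{CS}
$$\ov u(x,t)=d_{n,s}\int_{\Rn}\frac{t^{2s}u(y)}{(|x-y|^2+t^2)^{\frac{n+2s}2}}\,dy,$$
which satisfies $\operatorname{div}(t^{1-2s}\nabla\ov u)=0$ in $\Rp$ and $-\lim_{t\to0}t^{1-2s}\partial_t\ov u=\kappa_s\fl u$. Here $d_{n,s}$ makes the kernel have mass one and $\kappa_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$.

Unlike the density of a harmonic map, $\Theta$ is not bounded below. However, it differs by a bounded amount from a multiple of the mean of the rescaled solution. We use this to show that $u$ is regular wherever $\Theta$ is very negative. On the remaining set, the absence of stable cones in dimension $N-1$ lets the drop of $\Theta$ control the Jones numbers at every point and scale. We then replace the iterated covering by good and bad balls of \cite{NV} with one stopping time and an absorption argument.

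We do not prove uniqueness of blow-ups or any smoothness of $\cS$ beyond rectifiability, and we do not treat the other nonlinearities of \cite{PZ}.

Section 2 contains the basic estimates for stable solutions and the two results from geometric measure theory that we need. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4.

\bigskip
\begin{center}Notations:\end{center}
\begin{itemize}
\item[$B_r(x)$] open ball in $\Rn$; $B_r=B_r(0)$.
\item[$D_r(x)$] the half-ball $\{X=(y,t)\in\Rp:|X-(x,0)|<r\}$; $D_r=D_r(0)$.
\item[$H(D)$] the space with norm $\|U\|_{H(D)}^2=\int_Dt^{1-2s}(U^2+|\nabla U|^2)\,dX$.
\item[$H^s_0(\Omega)$] the closure of $C_c^\infty(\Omega)$ in $H^s(\Rn)$.
\item[$u_{x,r}$] the rescaling $u(x+r\,\cdot)+2s\log r$, which preserves \eqref{eq} and \eqref{stab}.
\item[$m(x,r)$] the mean of $u_{x,r}$ over $B_1$.
\item[$\Phi$] the fundamental solution of $\fl$, a positive multiple of $|x|^{2s-n}$.
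\item[$C,c$] positive constants depending only on $n,s$, unless stated otherwise.
\end{itemize}

\section{Preliminary results}
We use the standard interior estimates for $\fl w=f$ in $B_1$, see \cite{Si}. On a smaller ball, the $C^s$ norm of $w$ is controlled by $\|w\|_{L_s}+\|f\|_{L^\infty(B_1)}$. The $C^{\beta+2s}$ norm is controlled by $\|w\|_{L_s}+\|f\|_{C^\beta(B_1)}$ if $\beta,\beta+2s\notin\mathbb N$. By bootstrapping, any weak solution of \eqref{eq} in $B_1$ satisfies, for $b\in\mathbb R$,
\begin{equation}\label{boot}
u\le0\text{ in }B_1,\quad\|u-b\|_{L_s}\le M\quad\Longrightarrow\quad\|u-b\|_{C^j(B_{1/2})}\le C(n,s,j,M).
\end{equation}
In particular $u$ is smooth outside $\cS$, and $\cS\cap B_1=\{r_u=0\}$ when $\Omega=B_2$.

By Fatou's lemma, \eqref{stab} extends to $\phi\in H^s_0(\Omega)$. Testing it with a cut-off function gives
\begin{equation}\label{mor}
\int_{B_r(x)}e^u\,dy\le Cr^{n-2s}\qquad\text{if }B_{2r}(x)\subset\Omega .
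\end{equation}
Let $\Omega=B_2$, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_{7/4}$. Testing with $\chi\phi$ and using the Sobolev inequality, we get
\begin{equation}\label{trace}
\int_{B_{7/4}}e^u\phi^2dx\le[\chi\phi]_s^2\le C[\phi]_s^2\qquad\text{for all }\phi\in C_c^\infty(\Rn).
\end{equation}

\begin{lemma}\label{lin}
Let $f\in L^1(\Rn)$ vanish outside $B_{7/4}$ and satisfy $\int|f|\phi^2\le A[\phi]_s^2$ for all $\phi\in C_c^\infty(\Rn)$. If $w\in L_s$ solves $\fl w=f$ in $B_{7/4}$, then
\begin{gather*}
\|w-\Phi*f\|_{C^1(B_{3/2})}\le C\big(\|f\|_{L^1}+\|w\|_{L_s}\big),\\
\|w\|_{H^s(B_{3/2})}+\|\ov w\|_{H(D_1)}\le C\big(A^{1/2}\|f\|_{L^1}^{1/2}+\|w\|_{L_s}\big).
\end{gather*}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\|\Phi*f\|_{L_s}\le C\|f\|_{L^1}$. Since $w-\Phi*f$ is $s$-harmonic in $B_{7/4}$, the first estimate follows.

The Cauchy-Schwarz inequality gives $|\int f\phi|\le A^{1/2}\|f\|_{L^1}^{1/2}[\phi]_s$. Hence $\Phi*f\in\dot H^s(\Rn)$ and $[\Phi*f]_s\le A^{1/2}\|f\|_{L^1}^{1/2}$. As $\|f\|_{L^1}\le CA$, this proves the bound for $\|w\|_{H^s(B_{3/2})}$.

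Let $\chi\in C_c^\infty(B_{3/2})$ equal $1$ on $B_{5/4}$. The extension of $\chi w$ has norm at most $C\|\chi w\|_{H^s(\Rn)}$ in $H(D_1)$, by \cite{CS}. The extension $U$ of $(1-\chi)w$ satisfies
$$|U|+|\nabla_xU|+t|\partial_tU|\le Ct^{2s}\|w\|_{L_s}\quad\text{in }D_1,$$
as one sees by differentiating the kernel. Adding the two bounds completes the proof.
\end{proof}

\begin{lemma}\label{apr}
Let $u$ be a stable solution in $B_2$ with $\|u-b\|_{L_s}\le M$ for some $b\in\mathbb R$. Then
\begin{equation}\label{ener}
\|u-b\|^2_{H^s(B_{3/2})}+\|\ov u-b\|^2_{H(D_1)}+\int_{B_1}e^u(u-b)^2dx\le C(1+M)^2 .
\end{equation}
Moreover, for $x\in B_1$, $0<r\le\frac12$ and $R\ge1$,
\begin{gather}
m(x,r)\le C,\qquad\|u_{x,r}-m(x,r)\|_{L_s}\le C(1+Mr^s),\label{osc}\\
\int_{|y|>R}\frac{|u_{x,r}(y)-m(x,r)|}{|y|^{n+2s}}\,dy\le CR^{-s}+C(1+M)r^s .\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Let $V=e^u\mathbf 1_{B_{7/4}}$. By \eqref{trace}, Lemma \ref{lin} applies to $w=u-b$ and $f=V$, and it bounds the first two terms in \eqref{ener}. For the third, test \eqref{stab} with $\chi(u-b)$, where $\chi$ is as in the proof of Lemma \ref{lin}. The bound $m\le C$ follows from \eqref{mor} and Jensen's inequality.

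Write $u-b=\Phi*V+h$, so that $|\nabla h|\le C(1+M)$ in $B_{3/2}$. Fix $x\in B_1$ and note that $\int_{B_\rho(x)}V\le C\rho^{n-2s}$ for all $\rho>0$. Let $\rho\le\frac12$. The potential of $V\mathbf 1_{B_{2\rho}(x)}$ has mean at most $C$ on $B_\rho(x)$. Summing over dyadic annuli, the potential of the rest of $V$ has gradient at most $C/\rho$ on $B_\rho(x)$. So the mean oscillation of $u$ on $B_\rho(x)$ is at most $C+CM\rho$.

Let $a$ be the mean of $u$ on $B_r(x)$. Comparing means at consecutive dyadic scales gives
\begin{equation}\label{bmo}
\rho^{-n}\int_{B_\rho(x)}|u-a|\,dz\le C\Big(1+\log\frac\rho r+M\rho\Big),\qquad r\le\rho\le\tfrac12 .
\end{equation}
Taking $\rho=\frac12$ we find $|a-b|\le C(1+M+|\log r|)$. The left side of \eqref{tail} equals
$$r^{2s}\int_{|z-x|>Rr}\frac{|u(z)-a|}{|z-x|^{n+2s}}\,dz .$$
The region $|z-x|>\frac12$ contributes at most $Cr^{2s}(1+M+|\log r|)\le C(1+M)r^s$. By \eqref{bmo}, a dyadic annulus of outer radius $\rho\in[Rr,\frac12]$ contributes at most $C(r/\rho)^s(1+Mr^s)$. Summing gives \eqref{tail}. Together with \eqref{bmo} for $\rho=r$, this also gives \eqref{osc}.
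\end{proof}

By scaling, Lemma \ref{apr} shows that a stable weak solution belongs to $H^s_{\rm loc}(\Omega)$.

\begin{lemma}\label{closed}
Let $u_j$ be stable solutions in $B_2$ with $u_j\to u$ in $L_s$. Then $u$ is a stable solution in $B_2$, $e^{u_j}\to e^u$ in $L^1_{\rm loc}(B_2)$, and $\ov u_j\to\ov u$ in $H(D_1)$.
\end{lemma}

\begin{proof}
Applying \eqref{ener} on small balls, we see that $e^{u_j}u_j^2$ is bounded in $L^1_{\rm loc}(B_2)$. Thus $e^{u_j}$ is locally equi-integrable, and Vitali's theorem gives $e^{u_j}\to e^u$ in $L^1_{\rm loc}(B_2)$. So \eqref{eq} and \eqref{stab} pass to the limit. For the last claim apply Lemma \ref{lin} to $w=u_j-u$ and $f=(e^{u_j}-e^u)\mathbf 1_{B_{7/4}}$. The constant $A$ is bounded by \eqref{trace}.
\end{proof}

The next lemma uses the concave truncation of \cite{BCMR}. Related approximation results, under energy assumptions, are proved in \cite{SP,Xi,PZ}.

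\begin{lemma}\label{approx}
Let $u$ be a stable solution in $\Omega$ and let $B\Subset\Omega$ be a ball. Then $u$ is the limit in $L_s$ of stable solutions in $B$ that are smooth in $B$.
\end{lemma}

\begin{proof}
The function $F_j(\tau)=-\log(e^{-\tau}+1/j)$ is concave and satisfies
$$0<F_j'<1,\qquad F_j(\tau)\le\min\{\tau,\log j\},\qquad F_j'(\tau)e^\tau=e^{F_j(\tau)}.$$
Put $w_j=F_j(u)$. By concavity, $\fl F_j(v)\ge F_j'(v)\fl v$ for smooth $v\in L_s$. Applying this to mollifications of $u$ and passing to the limit, we get
$$\nu_j:=\fl w_j-e^{w_j}\ge0\quad\text{in }\mathcal D'(\Omega).$$

The function $u-w_j=\log(1+e^u/j)$ decreases to $0$ and is a $1$-Lipschitz function of $u$. By dominated convergence it tends to $0$ in $L_s$ and in $H^s_{\rm loc}(\Omega)$. Hence $\fl(u-w_j)\to0$ in the dual of $H^s_0(B)$. The same holds for $e^u-e^{w_j}$, because stability gives
$$\Big|\int_B(e^u-e^{w_j})\phi\,dx\Big|\le\|e^u-e^{w_j}\|_{L^1(B)}^{1/2}[\phi]_s .$$
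Therefore $\nu_j\to0$ in the dual of $H^s_0(B)$.

Let $z_j$ minimize over $H^s_0(B)$ the coercive functional
$$\tfrac12[z]_s^2-\nu_j(z)-\int_Be^{w_j}(z_++e^{-z_+}-1)\,dx .$$
Then $\fl z_j=\nu_j+e^{w_j}(1-e^{-(z_j)_+})\ge0$ in $B$, so $z_j\ge0$. Thus $u_j=w_j-z_j$ solves $\fl u_j=e^{u_j}$ in $B$, and $u_j\le\min\{u,\log j\}$. It follows that $u_j$ is stable and smooth in $B$.

It remains to show that $z_j\to0$. Stability and the equation for $z_j$ give
$$\int_Be^uz_j^2\,dx\le[z_j]_s^2\le o(1)[z_j]_s+\int_Be^u(1-e^{-z_j})z_j\,dx .$$
The last integral is at most $\|e^u\|_{L^1(B)}^{1/2}[z_j]_s$, so $[z_j]_s$ is bounded. Consequently
$$\int_Be^uz_j(z_j-1+e^{-z_j})\,dx\to0 .$$
The integrand is increasing in $z_j$ and positive for $z_j>0$, so $z_j\to0$ in measure. Being bounded in $L^2(B)$, it tends to $0$ in $L^1(B)$.
\end{proof}

We close this section with two known results. For an integer $0\le k<n$ and a finite measure $\mu$, the Jones number is
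$$\beta_\mu(x,r)^2=\inf_\Pi\ r^{-k-2}\int_{B_r(x)}\dist(y,\Pi)^2d\mu(y),$$
where $\Pi$ ranges over the affine $k$-planes.

\begin{theorem}[{\cite[Theorem 3.4]{NV}}]\label{NV}
There are $\delta_R,C_R>0$, depending only on $n$, with the following property. Let $\{B_{\ell_y}(y)\}_{y\in Y}$ be finitely many disjoint balls with $Y\subset B_r(x)$ and $\ell_y\le r$, and let $\mu=\sum_y\ell_y^k\delta_y$. If
$$\int_{B_\tau(w)}\int_0^\tau\beta_\mu(y,\sigma)^2\frac{d\sigma}\sigma\,d\mu(y)\le\delta_R\tau^k\qquad\text{for all }B_\tau(w)\subset B_{2r}(x),$$
then $\sum_y\ell_y^k\le C_Rr^k$.
\end{theorem}

For $k=0$ this is elementary, since the hypothesis forces the centers to be $r/4$-separated.

\begin{theorem}[\cite{AT}]\label{AT}
Let $k\ge1$, let $E\subset\Rn$ be a Borel set with $\cH^k(E)<\infty$, and let $\mu=\cH^k|_E$. If $\int_0^1\beta_\mu(y,\sigma)^2\frac{d\sigma}\sigma<\infty$ for $\mu$-a.e. $y$, then $E$ is $k$-rectifiable.
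\end{theorem}

\section{Proof of Theorem \ref{th1}}
We first establish the monotonicity formula and small energy regularity, then analyze blow-ups, and finally count the points where $u$ is large.

Let $\omega(X)=(1-|X|^2)_+$ and $\varphi=\omega^2/4$, so that $\nabla\varphi=-\omega X$. For a stable solution $v$ in $B_2$ define
$$\Theta(v)=\frac12\int_{D_1}t^{1-2s}|\nabla\ov v|^2\varphi\,dX-\kappa_s\int_{B_1}e^v\varphi(x,0)\,dx+2s\int_{D_1}t^{1-2s}\ov v\,\omega\,dX .$$
Put $\Theta(u,y,r)=\Theta(u_{y,r})$, or simply $\Theta(y,r)$. By Lemma \ref{closed}, $\Theta(v)$ is continuous under $L_s$ convergence of stable solutions. Let $c_0=2s\int_{D_1}t^{1-2s}\omega\,dX$. Under the assumptions of Lemma \ref{apr}, we can apply \eqref{mor} and \eqref{ener} to $u_{x,r}$ and use \eqref{osc}. This gives
\begin{equation}\label{Tm}
|\Theta(x,r)-c_0m(x,r)|\le C(1+Mr^s)^2\qquad\text{for }x\in B_1,\ 0<r\le\tfrac12 .
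\end{equation}
For $y\in\Rn$ we set
$$\zeta_y(X)=(X-(y,0))\cdot\nabla\ov u(X)+2s .$$
The following is a version of \cite[Theorem 1.3]{HY1} that needs no Sobolev assumption on $u$.

\begin{proposition}\label{mono}
Let $u$ be a stable solution in $\Omega$, let $B_{2r}(y)\Subset\Omega$ and $0<\rho<r$. Then
$$\Theta(y,r)-\Theta(y,\rho)=\int_\rho^r\tau^{2s-n-3}\int_{\Rp}t^{1-2s}\zeta_y^2\,\omega\Big(\frac{X-(y,0)}\tau\Big)dX\,d\tau .$$
In particular, $\Theta(y,\cdot)$ is nondecreasing and
\begin{equation}\label{drop}
\Theta(y,r)-\Theta(y,r/2)\ge c\,r^{2s-n-2}\int_{D_{r/2}(y)}t^{1-2s}\zeta_y^2\,dX .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{closed} and \ref{approx}, we may assume that $u$ is smooth in $B_{2r}(y)$. Let $U$ be the extension of $u_{y,\tau}$ and $\zeta=\tau\partial_\tau U=X\cdot\nabla U+2s$. The functions $U$ and $t^{1-2s}\partial_tU$, and their $x$-derivatives, are continuous on $\ov{D_1}$. Also $\partial_t(t\partial_tU)=2s\partial_tU-t\Delta_xU$. So $\zeta$ and $\nabla_x\zeta$ are bounded, and $|\partial_t\zeta|=O(t^{2s-1})$. We may therefore differentiate under the integral sign and test the equation with $\zeta\varphi$:
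\begin{align*}
\tau\partial_\tau\Theta(y,\tau)&=\int_{D_1}t^{1-2s}\varphi\nabla U\cdot\nabla\zeta-\kappa_s\int_{B_1}e^U\zeta\varphi+2s\int_{D_1}t^{1-2s}\zeta\omega\\
&=\int_{D_1}t^{1-2s}\zeta\,(-\nabla U\cdot\nabla\varphi+2s\omega)=\int_{D_1}t^{1-2s}\zeta^2\omega .
\end{align*}
Scaling back and integrating in $\tau$ gives the identity. For \eqref{drop}, keep only $\tau\in[\frac34r,r]$.
\end{proof}

Small energy regularity criteria were proved by other methods in \cite{HY2,PZ}. The form we need follows from monotonicity and the usual point selection argument.

\begin{lemma}\label{eps}
For every $M$ there is $K=K(n,s,M)$ with the following property. If $u$ is a stable solution in $B_3$ and $\|u-b\|_{L_s}\le M$ for some $b\le-K$, then $u\le0$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $M$. By Lemma \ref{approx} it suffices to treat stable solutions in $B_2$ that are smooth there, with $M+1$ in place of $M$.

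Suppose that $u>0$ somewhere in $B_{1/2}$. Let $y$ maximize $(1-|x|)e^{u(x)/2s}$ over $\ov{B_1}$. The maximum exceeds $\frac12$, so
$$\rho:=\tfrac14e^{-u(y)/2s}<\tfrac12(1-|y|).$$
By the choice of $y$, we have $e^{u/2s}\le2e^{u(y)/2s}$ in $B_\rho(y)$. Thus $u_{y,\rho}\le0$ in $B_1$, while $u_{y,\rho}(0)=-2s\log4$. Now \eqref{osc} and \eqref{boot} give $m(y,\rho)\ge-C$. By \eqref{Tm} and Proposition \ref{mono},
$$c_0m(y,\tfrac12)+C\ge\Theta(y,\tfrac12)\ge\Theta(y,\rho)\ge-C .$$
Since $|m(y,\frac12)-b|\le C$, we obtain $b\ge-C$. This is impossible if $K>C$.
\end{proof}

For the rest of this section, $u$ is a stable solution in $B_2$ with $\|u\|_{L_s}\le M$, and
$$k=n-N,\qquad r_0=\tfrac13(1+M)^{-1/s}.$$
For $r\le r_0$ the right-hand sides in \eqref{osc} and \eqref{Tm} are bounded in terms of $n,s$ only. Applying Lemma \ref{eps} to $u_{x,r}$, we find $K_0=K_0(n,s)$ such that, for $x\in B_1$ and $r\le r_0$,
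\begin{equation}\label{K0}
\Theta(x,r)\le K_0,\qquad\text{and}\qquad\Theta(x,r)<-K_0\ \Longrightarrow\ r_u(x)\ge r/2 .
\end{equation}
For $0<\rho\le r_0$ define
$$\Sigma_\rho=\{x\in B_1:\Theta(x,\rho)\ge-K_0\}.$$
These sets increase with $\rho$, and
\begin{equation}\label{incl}
\cS\cap B_1\subset\{x\in B_1:r_u(x)<\rho/2\}\subset\Sigma_\rho .
\end{equation}

\begin{lemma}\label{blow}
Let $u_j$ be stable solutions in $B_2$ with $\|u_j\|_{L_s}\le M_j$. Let $x_j\in B_1$, and assume that $(1+M_j)r_j^s\to0$ and $\inf_j\Theta(u_j,x_j,r_j)>-\infty$. Then a subsequence of $v_j=(u_j)_{x_j,r_j}$ converges in $L_s$ to a stable solution $v$ in $\Rn$. Moreover, for all $R>0$ and $y_j\to y$,
$$\ov v_j\to\ov v\ \text{ in }H(D_R),\qquad\Theta(v_j,y_j,R)\to\Theta(v,y,R).$$
\end{lemma}

\begin{proof}
By \eqref{Tm} and \eqref{osc}, $v_j$ is bounded in $L_s$. It is stable in $B_{1/r_j}$, so by \eqref{ener} it is bounded in $H^s(B_R)$ for each $R$ and large $j$. A subsequence therefore converges in $L^1_{\rm loc}(\Rn)$, and by \eqref{tail} also in $L_s$. The remaining claims follow from Lemma \ref{closed} applied to $(v_j)_{y_j,R}$.
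\end{proof}

The number $N$ enters only through the next lemma. The comparison of cones with Hardy's inequality is as in \cite{DDW,HY1,PZ}.

\begin{lemma}\label{cone}
Let $v$ be a stable solution in $\Rn$ with $\inf_{r>0}\Theta(v,0,r)>-\infty$. Let $L\subset\Rn$ be a linear subspace such that $e\cdot\nabla_x\ov v=0$ in $D_1$ for all $e\in L$. Then $\dim L\le k$. If $\dim L=k$ and $(X-(z,0))\cdot\nabla\ov v+2s=0$ in $D_1$ for some $z\in\Rn$, then $z\in L$.
\end{lemma}

\begin{proof}
By Lemma \ref{blow}, $v_j=v_{0,r_j}$ converges to a stable solution $w$ in $\Rn$ for some $r_j\to0$. Since $\Theta(w,0,r)=\Theta(v,0,0^+)$ for all $r$, \eqref{drop} gives $X\cdot\nabla\ov w+2s=0$. Hence
$$w(\tau x)=w(x)-2s\log\tau\qquad(\tau>0).$$
Clearly $w$ is invariant under translations along $L$. Under the last hypothesis of the lemma,
$$z\cdot\nabla_x\ov v_j=r_j(X\cdot\nabla\ov v_j+2s)\quad\text{in }D_{1/r_j},$$
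so $w$ is invariant along $z$ too. It thus suffices to prove that if $w$ depends only on $x'\in\mathbb R^d$, then $d\ge N$.

Homogeneity excludes $d=0$. Average over the orthogonal group of $\mathbb R^d$. The average of $w$ is $-2s\log|x'|$ plus a constant. The average of $e^w$ is $A|x'|^{-2s}$ with $A>0$, and local integrability forces $d>2s$. The averaged equation gives $A=\lambda_{d,s}$. The averaged stability inequality is
$$A\int_{\Rn}|x'|^{-2s}\phi^2dx\le[\phi]_s^2 .$$
Take $\phi=\phi_1(x')R^{-(n-d)/2}\phi_2(x''/R)$ with $\|\phi_2\|_{L^2}=1$ and let $R\to\infty$. By Plancherel's theorem, the same inequality holds for $\phi_1$ in $\mathbb R^d$. So $\lambda_{d,s}\le\Lambda_{d,s}$, and $d\ge N$.
\end{proof}

We now estimate the Jones numbers by the quantity
$$W(y,r)=\Theta(y,4r)-\Theta(y,2r)\ge0 .$$
By monotonicity,
\begin{equation}\label{sumW}
\int_\ell^\tau W(y,\sigma)\frac{d\sigma}\sigma\le\Theta(y,4\tau)-\Theta(y,2\ell)\qquad(\ell\le\tau).
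\end{equation}

\begin{lemma}\label{beta}
There is $\delta=\delta(n,s)\in(0,\frac18)$ such that the following holds. If $r\le\delta r_0$ and $x\in\Sigma_{\delta r}$, then $n\ge N$, and every finite measure $\mu$ on $B_1$ satisfies
$$\beta_\mu(x,r)^2\le Cr^{-k}\int_{B_r(x)}W(y,r)\,d\mu(y).$$
\end{lemma}

\begin{proof}
Consider the quadratic form
$$q(e)=r^{2s-n}\int_{D_r(x)}t^{1-2s}|e\cdot\nabla_x\ov u|^2dX,\qquad e\in\Rn .$$
We claim that, for small $\delta$, we have $k\ge0$ and the $(k+1)$-th smallest eigenvalue of $q$ is at least $\delta$. Otherwise there are counterexamples with $\delta_j\to0$. Lemma \ref{blow} then yields a stable solution $v$ in $\Rn$ with $\Theta(v,0,\sigma)\ge-K_0$ for all $\sigma>0$. If $k<0$, this contradicts Lemma \ref{cone} with $L=\{0\}$. If $k\ge0$, then $e\cdot\nabla_x\ov v=0$ in $D_1$ for all $e$ in a $(k+1)$-dimensional space, which again contradicts Lemma \ref{cone}.

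Hence there is a $k$-dimensional subspace $L$ with $q(e)\ge\delta\dist(e,L)^2$ for all $e$. We may assume $\mu(B_r(x))>0$. Let $p$ be the barycenter of $\mu$ in $B_r(x)$. Since $\zeta_y=\zeta_p-(y-p)\cdot\nabla_x\ov u$ and $y-p$ has mean zero,
$$\int_{B_r(x)}\zeta_y(X)^2d\mu(y)\ge\int_{B_r(x)}|(y-p)\cdot\nabla_x\ov u(X)|^2d\mu(y).$$
Now $D_r(x)\subset D_{2r}(y)$ for $y\in B_r(x)$, so \eqref{drop} gives
$$\int_{B_r(x)}W(y,r)\,d\mu\ge\frac c{r^2}\int_{B_r(x)}q(y-p)\,d\mu\ge\frac{c\delta}{r^2}\int_{B_r(x)}\dist(y,p+L)^2d\mu .\qedhere$$
\end{proof}

In the next three statements we assume $n\ge N$.

\begin{lemma}\label{pinch}
Given $\tau,\ve\in(0,1)$, the following holds for all sufficiently small $\eta>0$, depending on $n,s,\tau,\ve$. Let $r\le\eta r_0$ and $x\in\Sigma_{\eta r}$. Let $z_0,\dots,z_k\in B_r(x)$ satisfy
$$\Theta(z_i,8r)-\Theta(z_i,4r)\le\eta\qquad(0\le i\le k).$$
Assume that, for $1\le i\le k$, the distance from $z_i$ to the affine span of $z_0,\dots,z_{i-1}$ is at least $\tau r$. Then $\Theta(x,r/10)\ge\Theta(z_0,4r)-\ve$.
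\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\eta_j\to0$. After rescaling, Lemma \ref{blow} gives a stable solution $v$ in $\Rn$ and affinely independent points $z_0,\dots,z_k\in\ov{B_1}$ such that
$$\inf_{\sigma>0}\Theta(v,0,\sigma)\ge-K_0,\qquad\Theta(v,z_i,8)=\Theta(v,z_i,4),$$
and
\begin{equation}\label{contra}
\Theta(v,0,\tfrac1{10})\le\Theta(v,z_0,4)-\ve .
\end{equation}
By \eqref{drop}, the function $\zeta_{z_i}$ associated with $v$ vanishes in $D_4(z_i)\supset D_3$. Subtracting these identities, we see that $\ov v$ is invariant in $D_3$ along the $k$-dimensional space $L$ spanned by the vectors $z_i-z_0$. Lemma \ref{cone} gives $z_0\in L$. Hence $\ov v(X+(z_0,0))=\ov v(X)$ in $D_1$, and so
$$\Theta(v,0,\tfrac1{10})=\Theta(v,z_0,\tfrac1{10})=\Theta(v,z_0,4).$$
The last equality follows from Proposition \ref{mono}, since $\zeta_{z_0}=0$ in $D_4(z_0)$. This contradicts \eqref{contra}.
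\end{proof}

\begin{lemma}\label{pack}
There is $\ve=\ve(n,s)\in(0,1)$ with the following property. Let $R\le\delta r_0/2$, and let $\{B_{\ell_y}(y)\}_{y\in Y}$ be finitely many disjoint balls with $Y\subset B_R(x_0)$ and $\ell_y\le R$. If
$$y\in\Sigma_{\delta\ell_y}\quad\text{and}\quad\Theta(y,8R)-\Theta(y,\ell_y)\le2\ve\qquad\text{for all }y\in Y,$$
then $\sum_y\ell_y^k\le C_RR^k$.
\end{lemma}

\begin{proof}
Let $\mu_r=\sum_{\ell_y\le r}\ell_y^k\delta_y$. We show that $\mu_r(B_r(x))\le C_Rr^k$ for all $x\in\Rn$ and $r\le R$. This is trivial for $r<\min\ell_y$. By induction it suffices to prove it for a given $r$, assuming it for all radii at most $r/2$.

Fix $x$ and put $\nu=\mu_r|_{B_r(x)}$. Let $\nu_\sigma$ be the part of $\nu$ with $\ell_y\le\sigma$. By disjointness, $B_r(x)$ contains at most $C(n)$ centers with $\ell_y>r/2$. With the induction hypothesis, this gives
\begin{equation}\label{rough}
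\nu_\sigma(B_\sigma(z))\le C(n)\sigma^k\qquad\text{for all }z\in\Rn,\ \sigma>0 .
\end{equation}
Let $y$ be an atom of $\nu$. If $\sigma\le\ell_y$, then $y$ is the only atom in $B_\sigma(y)$, so $\beta_\nu(y,\sigma)=0$. If $\sigma>\ell_y$, then $\nu=\nu_\sigma$ on $B_\sigma(y)$ by disjointness, and Lemma \ref{beta} applies provided $\sigma\le2R$. For $\tau\le2r$, Fubini's theorem, \eqref{rough} and \eqref{sumW} therefore give
\begin{align*}
\int_{B_\tau(w)}\int_0^\tau\beta_\nu(y,\sigma)^2\frac{d\sigma}\sigma\,d\nu(y)
&\le C\int_0^\tau\int_{B_{2\tau}(w)}\frac{\nu_\sigma(B_\sigma(z))}{\sigma^k}\,W(z,\sigma)\,d\nu_\sigma(z)\frac{d\sigma}\sigma\\
&\le C\int_{B_{2\tau}(w)}\int_{\ell_z}^\tau W(z,\sigma)\frac{d\sigma}\sigma\,d\nu_\tau(z)\le C\ve\tau^k .
\end{align*}
Choose $\ve$ with $C\ve\le\delta_R$. Theorem \ref{NV} then gives $\nu(B_r(x))\le C_Rr^k$.
\end{proof}

\begin{proposition}\label{count}
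There are $\eta\in(0,\delta/5)$ and $C$, depending only on $n,s$, with the following property. Let $0<\rho\le\eta r_0$, and let $P\subset\Sigma_{\eta\rho}$ be a set whose points have mutual distances at least $\rho$. Then
$$\#(P\cap B_r(x))\le C(r/\rho)^k\qquad\text{for all }x\in\Rn,\ \rho\le r\le\eta r_0 .$$
\end{proposition}

\begin{proof}
Take $\ve$ from Lemma \ref{pack}. Two constants $\gamma,\tau\in(0,\frac12)$, depending only on $n$, will be fixed below. Let $\eta<\min\{\ve,\delta/5\}$ be given by Lemma \ref{pinch} for $\tau$ and $\ve$.

Put $\mu=\rho^k\sum_{y\in P}\delta_y$. For $E\in\mathbb R$ define
\begin{gather*}
P(E,r)=\{y\in P:\Theta(y,8r)\le E\},\\
\cN(E)=\sup\big\{r^{-k}\mu\big(B_r(x)\cap P(E,r)\big):\ x\in\Rn,\ \rho\le r\le\eta r_0\big\}.
\end{gather*}
Since $P$ is finite, $\cN(E)<\infty$. We have $\cN(E)=0$ for $E<-K_0$, and $P(K_0,r)=P$ by \eqref{K0}. So it suffices to prove, for some $C_*=C_*(n,s)$ and all $E$, that
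\begin{equation}\label{step}
\cN(E)\le C_*\big(1+\cN(E-\eta)\big).
\end{equation}
Indeed, at most $2K_0/\eta+1$ applications of \eqref{step} then bound $\cN(K_0)$.

Write $\cN=\cN(E)$ and $\cN'=\cN(E-\eta)$, and suppose that $\cN>C_*(1+\cN')$. Fix $x_0\in\Rn$ and $R\in[\rho,\eta r_0]$. Let $Z=B_R(x_0)\cap P(E,R)$ and $\nu=\mu|_Z$. By monotonicity $Z\subset P(E,r)$ for $r\le R$, so
\begin{equation}\label{up}
\nu(B_r(x))\le\cN r^k\qquad\text{for all }x\in\Rn,\ \rho\le r\le R .
\end{equation}
Call $r\in[\rho,R]$ \emph{light} for $y\in Z$ if $\nu(B_r(y))\le\gamma\cN r^k$. As $P$ is $\rho$-separated, $\nu(B_r(y))\le C(r/\rho)^Nr^k$. So if $C_*$ is large, every radius in $[\rho,R]$ not exceeding $\rho/\tau$ is light. Let $r_y$ be the largest light radius for $y$. It exists because $r\mapsto\nu(B_r(y))$ is left continuous.

\smallskip
\emph{Step 1. If $r_y<R$, then $\Theta(y,r_y/5)\ge E-2\ve$.}

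Take $r=\min\{2r_y,R\}$. This radius is not light, and in particular $r>\rho/\tau$. Let
$$F=\{z\in Z\cap B_r(y):\Theta(z,4r)>E-\eta\}.$$
The other points of $Z\cap B_r(y)$ lie in $P(E-\eta,r/2)$, so their measure is at most $C\cN'r^k$. Hence, for large $C_*$,
$$\nu(F)\ge\tfrac12\gamma\cN r^k>0 .$$
Suppose that $k\ge1$ and that $F$ lies within distance $\tau r$ of a $(k-1)$-plane. Then $F$ is covered by $C(n)\tau^{1-k}$ balls of radius $\tau r$, and \eqref{up} gives $\nu(F)\le C(n)\tau\cN r^k$. We fix $\tau$ with $C(n)\tau<\gamma/2$, which rules this out.

We can thus choose successively points $z_0,\dots,z_k\in F$ with the separation required in Lemma \ref{pinch}. They satisfy $E-\eta<\Theta(z_i,4r)\le\Theta(z_i,8r)\le E$. That lemma gives
$$\Theta(y,r_y/5)\ge\Theta(y,r/10)\ge E-\eta-\ve\ge E-2\ve .$$

\emph{Step 2. Absorption.}

By Vitali's covering lemma there is $Y\subset Z$ such that the balls $B_{r_y/5}(y)$, $y\in Y$, are disjoint and the balls $B_{r_y}(y)$, $y\in Y$, cover $Z$. At most $C(n)$ points of $Y$ have $r_y=R$. The other points satisfy the hypotheses of Lemma \ref{pack} with $\ell_y=r_y/5$. This follows from Step 1, from $\Theta(y,8R)\le E$, and from $\eta\rho\le\delta\ell_y$. Therefore
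$$\sum_{y\in Y}r_y^k\le C'R^k,$$
where $C'>1$ depends only on $n$, and not on $\gamma$ or $\tau$. We fix $\gamma=1/(2C')$. Since each $r_y$ is light,
$$\nu(Z)\le\gamma\cN\sum_{y\in Y}r_y^k\le\tfrac12\cN R^k .$$
Taking the supremum over $x_0$ and $R$ gives $\cN\le\cN/2$. This is impossible, since $0<\cN<\infty$. Thus \eqref{step} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By translation and scaling we may assume $\Omega=B_2$ and work in $B_1$.

If $n<N$, Lemma \ref{beta} shows that $\Sigma_{\delta^2r_0}=\emptyset$. By \eqref{incl}, $r_u\ge\delta^2r_0/2$ in $B_1$. This proves i).

Let $n\ge N$ and $r_1=\eta r_0$. For $\rho\le r_1$, take a maximal $\rho$-separated subset $P$ of $\Sigma_{\eta\rho}$. The balls $B_\rho(y)$, $y\in P$, cover $\Sigma_{\eta\rho}$. Covering $B_1$ by $Cr_1^{-n}$ balls of radius $r_1$ and using Proposition \ref{count}, we get $\#P\le Cr_1^{-N}\rho^{-k}$. Hence, by \eqref{incl},
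$$|\{x\in B_1:r_u(x)<\eta\rho/2\}|\le Cr_0^{-N}\rho^N .$$
This is the volume bound in ii) for $r\le\eta r_1/2$, and for larger $r$ that bound is trivial. The first inequality in ii) holds because $r_u\le\dist(\cdot,\cS)$.

Let $\mu=\cH^k|_{\cS\cap B_1}$. Apply Proposition \ref{count} to maximal $\rho$-separated subsets of $\cS\cap B_1\cap B_\sigma(z)$ and let $\rho\to0$. We obtain
\begin{equation}\label{ahl}
\mu(B_\sigma(z))\le C\sigma^k\qquad\text{for all }z\in\Rn,\ \sigma\le r_1 .
\end{equation}
In particular $\mu(B_1)\le Cr_0^{-N}$, which completes ii).

If $k=0$, then $\cS\cap B_1$ is finite. Let $k\ge1$. By \eqref{incl}, Lemma \ref{beta} applies at every point of $\cS\cap B_1$ and every scale $\sigma\le r_1$. Using Fubini's theorem, \eqref{ahl} and \eqref{sumW}, we find
$$\int\int_0^{r_1}\beta_\mu(y,\sigma)^2\frac{d\sigma}\sigma\,d\mu(y)\le C\int\int_0^{r_1}W(z,\sigma)\frac{d\sigma}\sigma\,d\mu(z)\le2CK_0\,\mu(B_1)<\infty .$$
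Theorem \ref{AT} shows that $\cS\cap B_1$ is $k$-rectifiable.

Finally, let $x\in B_1\setminus\cS$ and $r=\frac12\min\{r_u(x),r_0\}$. Then $u_{x,r}\le0$ in $B_1$, so \eqref{osc} and \eqref{boot} give
$$e^{u(x)/2s}+|\nabla^ju(x)|^{1/j}\le\frac{C_j}{\min\{r_u(x),r_0\}} .$$
For $T>C_j/r_0$, iii) now follows from ii). For smaller $T$ it is trivial.
\end{proof}

\begin{remark}\label{rem}
The constants in Theorem \ref{th1} cannot be made independent of $u$. Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$, and for $\rho>0$ let
$$V=\tfrac12\Lambda_{2,s}(\rho^2+|x'|^2)^{-s}.$$
Hardy's inequality gives $\int V\phi^2\le\frac12[\phi]_s^2$. Let $G$ be the Green operator of $B_2$. By the theorem of Dipierro - Savin - Valdinoci \cite{DSV}, every continuous function on $\ov{B_2}$ is a uniform limit of functions in $L_s$ that are $s$-harmonic in $B_2$. So for each $\ve>0$ there is such a function $h$ with
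$$\log V-\ve\le h+GV\le\log V\quad\text{in }B_2 .$$
The iteration $u\mapsto h+G(e^u)$, started at $h$, increases to a solution with $e^u\le V$ in $B_2$. This solution is stable.

The function $w=\log V-u$ satisfies $0\le w\le\ve+G(Vw)$ in $B_2$. The operator $w\mapsto G(Vw)$ has norm at most $\frac12$ on $L^2(B_2,Vdx)$. Hence $e^u\to V$ in measure as $\ve\to0$. Since $|x'|^{-2s}\notin L^{p,\infty}(B_1)$ for $p>1/s$, the norm of $e^u$ in $L^{N/2s,\infty}(B_1)$ becomes arbitrarily large for small $\rho$ and $\ve$.
\end{remark}

\section{Proof of Theorems \ref{th2} and \ref{th3}}
We begin with the Dirichlet problem, and we let constants depend also on $\theta$. Put $d(x)=\dist(x,\Rn\setminus\Omega)$. By \eqref{dens},
\begin{equation}\label{kill}
\mathcal K(x):=c_{n,s}\int_{\Rn\setminus\Omega}\frac{dy}{|x-y|^{n+2s}}\ge c\,d(x)^{-2s}\qquad\text{for }x\in\Omega .
\end{equation}
This purely nonlocal term has the same size as the averages of $\lambda e^u$ allowed by stability. That observation leads to the following bound.

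\begin{lemma}\label{bdry}
Under the assumptions of Theorem \ref{th2},
$$\|u(x+\tfrac13d(x)\,\cdot)\|_{L_s}\le C\qquad\text{for every }x\in\Omega .$$
\end{lemma}

\begin{proof}
Let $V=\lambda e^u$ in $\Omega$ and $f_x(y)=(d(x)+|x-y|)^{-n-2s}$. If $z\in\Omega$ and $|y-z|\le d(z)/2$, then $f_x(y)$ and $f_x(z)$ are comparable, because $d(z)\le d(x)+|x-z|$. Also, $|z-y|<d(y)/4$ implies $|y-z|<d(z)/2$. So Fubini's theorem and \eqref{mor} give
\begin{equation}\label{T}
\begin{aligned}
\int_\Omega f_xd^{2s}V\,dy&\le C\int_\Omega f_x(z)d(z)^{2s-n}\int_{B_{d(z)/2}(z)}V\,dy\,dz\\
&\le C\int_{\Rn}f_x\,dz\le Cd(x)^{-2s}.
\end{aligned}
\end{equation}

Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\Psi_\rho=\chi(\cdot/\rho)\Phi$. Then
$$\fl\Psi_\rho=\delta_{\{0\}}-\psi_\rho,\qquad|\psi_\rho(x)|\le C\rho^{2s}(\rho+|x|)^{-n-2s},$$
where $\delta_{\{0\}}$ is the Dirac mass. Indeed, $\psi_1=\fl((1-\chi)\Phi)$ is smooth, and for $|x|\ge1$ it equals $c_{n,s}\int\Psi_1(y)|x-y|^{-n-2s}dy$. Let $V_j=\min\{V,j\}\mathbf 1_{\{d>1/j\}}$ and
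$$g_j(x)=\int_\Omega\Psi_{d(y)}(x-y)V_j(y)\,dy,\qquad F_j(x)=\int_\Omega\psi_{d(y)}(x-y)V_j(y)\,dy .$$
The function $g_j$ is bounded with compact support in $\Omega$, and $\fl g_j=V_j-F_j\in L^2(\Rn)\cap L^\infty(\Rn)$. Hence $g_j\in H^s_0(\Omega)$ and
$$w:=GV_j-g_j=GF_j .$$
Since $d(x)+|x-y|\le2(d(y)+|x-y|)$, estimates \eqref{T} and \eqref{kill} give $|F_j|\le A\mathcal K$ in $\Omega$, with $A=A(n,s,\theta)$. Test the equation for $w$ with $\phi=(w-A)_+$. The part of $\langle w,\phi\rangle_s$ coming from $\Omega\times\Omega$ is nonnegative, so
$$\int_\Omega\mathcal Kw\phi\,dx\le\langle w,\phi\rangle_s=\int_\Omega F_j\phi\,dx\le A\int_\Omega\mathcal K\phi\,dx .$$
Thus $\phi=0$. Letting $j\to\infty$, we obtain
$$0\le u\le A+g,\qquad g(z)=\int_\Omega\Psi_{d(y)}(z-y)V(y)\,dy .$$
The kernel $\Psi_\rho$ has integral $C\rho^{2s}$ and is supported in $B_{\rho/2}$. By \eqref{T},
$$d(x)^{2s}\int_{\Rn}f_xg\,dz\le Cd(x)^{2s}\int_\Omega f_xd^{2s}V\,dy\le C .$$
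After a change of variables, this is the claimed estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $x\in\Omega$ put
$$\tilde u=u(x+\tfrac13d(x)\,\cdot),\qquad b(x)=\log\big(\lambda(d(x)/3)^{2s}\big).$$
Then $\tilde u+b(x)$ is a stable solution of \eqref{eq} in $B_3$, and $\|\tilde u\|_{L_s}\le C$ by Lemma \ref{bdry}. As $u\ge0$, \eqref{mor} at a point where $d=d_*$ gives $\lambda\le Cd_*^{-2s}$. Therefore
$$b(x)\le C+2s\log(d(x)/d_*).$$
Let $K$ be the constant of Lemma \ref{eps} for this bound on $\|\tilde u\|_{L_s}$. We can choose $\delta_0>0$ so that $b(x)\le-K$ whenever $d(x)<\delta_0d_*$.

If $b(x)\le-K$, Lemma \ref{eps} gives $0\le\fl\tilde u\le1$ in $B_{1/2}$. By the interior estimates, $\tilde u\le C$ in $B_{1/4}$, that is, $u\le C$ in $B_{d(x)/12}(x)$. This proves the bound near $\partial\Omega$, and hence the compactness of $\cS$.

If $b(x)>-K$, then $|b(x)|\le C$ and $d(x)\ge\delta_0d_*$. So Theorem \ref{th1} applies to $\tilde u+b(x)$ with $M\le C$. For $n<N$ it gives $u\le C$ near $x$, which finishes that case.

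For $n\ge N$, in both cases the ball $B=B_{d(x)/12}(x)$ satisfies
$$|\{e^u>T\}\cap B|\le Cd(x)^nT^{-\frac N{2s}},\qquad\cH^{n-N}(\cS\cap B)\le Cd(x)^nd_*^{-N}.$$
By Vitali's lemma, $\Omega$ is covered by countably many such balls with $\sum_id(x_i)^n\le C|\Omega|$. Summing completes the proof.
\end{proof}

For $s=1$, the statement of Theorem \ref{th3} follows from the fact that test functions with disjoint supports are $Q$-orthogonal. This fails for $s<1$, and we use the sign of their interaction instead.

\begin{proof}[Proof of Theorem \ref{th3}]
We prove stability near $0\in\Omega$. Let $\psi_1,\dots,\psi_I\in C_c^\infty(\Omega)$ span a space of maximal dimension on which $Q$ is negative definite. Since $n>2s$, cutting off $\psi_i$ in a small ball around $0$ changes it arbitrarily little in $H^s(\Rn)$ and in $L^2(e^udx)$. So we may assume that all $\psi_i$ vanish in a ball $B_\ve\subset\Omega$, and that $Q(\psi_i,\psi_l)=-\delta_{il}$.

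By maximality, $Q\ge0$ on the $Q$-orthogonal complement of the $\psi_i$. Hence, for $\phi\in C_c^\infty(B_\ve)$,
\begin{equation}\label{almost}
Q(\phi)\ge-\sum_iQ(\phi,\psi_i)^2=-\sum_i\Big(\int\phi\,\fl\psi_i\,dx\Big)^2\ge-A\|\phi\|_{L^1}^2,
\end{equation}
where $A$ does not depend on $\phi$. By mollification, \eqref{almost} also holds for Lipschitz $\phi$ with compact support in $B_\ve$.

Let $3\rho<\ve$, $\phi\in C_c^\infty(B_\rho)$ and $a=\|\phi\|_{L^1}$. Choose $0\le\psi\in C_c^\infty(B_{3\rho}\setminus\ov{B_{2\rho}})$ with $\int\psi=1$ and $[\psi]_s^2\le C\rho^{-n-2s}$. We have $Q(|\phi|)\le Q(\phi)$ and
$$Q(|\phi|,\psi)=-c_{n,s}\iint\frac{|\phi(x)|\psi(y)}{|x-y|^{n+2s}}\,dxdy\le-ca\rho^{-n-2s}.$$
For $\tau\in(0,1)$, \eqref{almost} gives
$$-4Aa^2\le Q(|\phi|+\tau a\psi)\le Q(\phi)-(2c\tau-C\tau^2)a^2\rho^{-n-2s}.$$
Fix $\tau$ with $C\tau\le c$, and then $\rho$ with $c\tau\rho^{-n-2s}\ge4A$. We conclude that $Q(\phi)\ge0$ for all $\phi\in C_c^\infty(B_\rho)$.
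\end{proof}

\end{document}
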